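\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\ve}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hankel determinants of a weighted mean square and zeros of $L$-functions]{Hankel determinants of a weighted mean square and the zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the measure $|L(\half+it,\chi)|^2dt/\cosh(\pi t)$ are known in closed form by work of Darses, Ringeling and Royer. We show how they encode the zeros, by proving Szeg\H{o} asymptotics for this measure with no hypothesis on the $L$-function. An explicit ratio of Hankel determinants tends to $1$ if and only if the Riemann hypothesis holds for $L(s,\chi)$. Its second term is a sum over the zeros on the critical line, weighted by the squares of their multiplicities. These zeros appear as eigenvalues missing from explicit Jacobi matrices, and the Riemann hypothesis is equivalent to a limit formula for $\Gamma(s)L(s,\chi)$ in terms of the characteristic polynomials. We also recover each value $|L(\half+it,\chi)|$ and each order of vanishing. All of this holds for $\zeta$ as well.
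\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $s=\sigma+it$. Call a function $F$ \emph{admissible} if it is holomorphic for $\sigma>0$, if $F(1)\neq0$, and if, for some integer $A\geq0$,
\[
F(s)\ll|s|^A\quad(\sigma\geq\tfrac14),\qquad\qquad |F(s)|\asymp1\quad(\sigma\geq\tfrac32).
\]
The cases we have in mind are $F=L(\cdot,\chi)$, for a primitive character $\chi$ modulo $q>1$, and $F(s)=(s-1)\zeta(s)/s$, which has the modulus of $\zeta$ on the critical line. A zero of $F$ is written $\rho=\beta+i\gamma$ and its multiplicity $\nu_\rho$. Sums and products run over distinct zeros, and $\ZZ$ is the set of those with $\beta=\half$. By \emph{RH for $F$} we mean that no zero has $\beta>\half$. Put
\[
d\mu(t)=\left|F\left(\half+it\right)\right|^2\frac{dt}{\cosh(\pi t)},\qquad m_N=\int_\R t^N d\mu(t),\qquad \Delta_n=\det(m_{j+k})_{0\leq j,k<n}.
\]
In our two cases, $m_N$ is a finite sum built from Bernoulli and Stirling numbers, by \cite[Th.~1.1]{DRR25} and \cite[Th.~1.1]{DH24}. All limits below are taken as $n\to\infty$ with $F$ fixed.

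\begin{theo}\label{th-ratio}
Let $F$ be admissible, and set
\[
R_n=\frac{n}{|F(1)|^2}\cdot\frac{\det(m_{j+k})_{0\leq j,k<n}}{\det\left(m_{j+k+2}+\frac14m_{j+k}\right)_{0\leq j,k<n-1}}.
\]
Then
\[
R_n=\prod_{\beta>1/2}\left|\frac{\rho}{1-\rho}\right|^{2\nu_\rho}\cdot\left(1+\frac1{2\log n}\sum_{\rho\in\ZZ}\frac{\nu_\rho^2}{|\rho|^2}+o\left(\frac1{\log n}\right)\right).
\]
In particular, RH holds for $F$ if and only if $R_n\to1$.
\end{theo}

Let $J_n$ be the $n\times n$ Jacobi matrix of $\mu$. It is real, symmetric and tridiagonal, and is determined by $m_0,\dots,m_{2n-1}$. The polynomial $\pi_n(s)=\det(s-\half-iJ_n)$ has all its zeros on the critical line. For $F=1$ we write $J_n^0$: this matrix has zero diagonal and off-diagonal entries $\frac12,\frac22,\dots,\frac{n-1}2$. Finally, define
\[
B=\prod_{\beta>1/2}b_\rho^{\nu_\rho},\qquad b_\rho(s)=\epsilon_\rho\,\frac{s-\rho}{s-1+\bar\rho},\qquad D=\frac FB,
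\]
where $|\epsilon_\rho|=1$ and $b_\rho(1)>0$. Thus $D=F$ exactly when RH holds for $F$.

\begin{theo}\label{th-spec}
Let $F$ be admissible.
\begin{itemize}
\item[(i)] Locally uniformly in $\sigma>\half$,
\[
(2n)^{s-1}\frac{\pi_n(1)}{\pi_n(s)}\longrightarrow\Gamma(s)\frac{D(s)}{D(1)}.
\]
The limit equals $\Gamma(s)F(s)/F(1)$ if and only if RH holds for $F$.
\item[(ii)] For every $f\in C_c^\infty(\R)$,
\[
\Tr f(J_n^0)-\Tr f(J_n)\longrightarrow\sum_{\rho\in\ZZ}\nu_\rho f(\gamma)+\frac1\pi\int_\R f(t)\Bigg(\re\frac{F'}F\left(\half+it\right)+\sum_{\beta>1/2}\frac{\nu_\rho(2\beta-1)}{|\half+it-\rho|^2}\Bigg)dt.
\]
The density in parentheses extends smoothly across the zeros.
\end{itemize}
\end{theo}

\begin{theo}\label{th-local}
Let $F$ be admissible, let $t\in\R$, and let $\nu\geq0$ be the order of vanishing of $F$ at $\half+it$. Then
\[
\frac{\det\left(m_{j+k+2}-2t\,m_{j+k+1}+t^2m_{j+k}\right)_{0\leq j,k<n-1}}{\Delta_n}\sim\frac{\cosh(\pi t)}{2\pi}\cdot\frac{(2\log n)^{2\nu+1}}{(2\nu+1)\binom{2\nu}{\nu}^2\left|F^{(\nu)}(\half+it)\right|^2}.
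\]
\end{theo}

Some comments are in order.
\begin{enumerate}
\item For $\zeta$, RH implies $\sum\nu_\rho/|\rho|^2=2+\gamma_0-\log4\pi$, where $\gamma_0$ is Euler's constant. Hence RH holds \emph{and} all zeros are simple if and only if
\[
R_n=1+\frac{2+\gamma_0-\log4\pi+o(1)}{2\log n}.
\]
\item For $F=L(\cdot,\chi)$ with $\chi(-1)=(-1)^a$, the functional equation gives
\[
\re\frac{F'}F\left(\half+it\right)=-\frac12\log\frac q\pi-\frac12\re\frac{\Gamma'}\Gamma\left(\frac{1+2a+2it}4\right).
\]
Apart from this explicit term, each zero on the line removes $\nu_\rho$ eigenvalues at its ordinate. Each nontrivial zero off the line removes the same mass, spread out by the Poisson kernel.
\item The theorems do not prove RH, and the $o(\cdot)$ terms are not made effective. We evaluate ratios of determinants, not $\Delta_n$ itself.
\end{enumerate}

\subsection{What do these formulas give?}\label{sec-why}

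The paper \cite{DRR25} was motivated by the Nyman--Beurling criterion, by the recovery of the $L$-function from its moments, and by positivity. We obtain an answer on each point.

\begin{enumerate}
\item \emph{A Nyman--Beurling criterion with a Hankel Gram matrix and its exact rate.} Let $f_\chi(x)=\sum_{m\geq1}\chi(m)e^{-mx}$ and $Y=2n+2n^{3/4}$. RH holds for $L(\cdot,\chi)$ if and only if the $L^2(0,\infty)$ distance from $\mathbf 1_{(0,1)}$ to the span of $x^jf_\chi^{(j)}(Yx)$, $0\leq j<n$, tends to $0$. The squared distance is then asymptotic to $(2\log n)^{-1}\sum\nu_\rho^2/|\rho|^2$. No condition on the coefficients is needed.
\item \emph{Recovery of the $L$-function}, called the central question in \cite{DRR25} and raised again in \cite{DH26}. Theorem~\ref{th-local} with $t=0$ gives, for every $\chi$,
\[
\left|L\left(\half,\chi\right)\right|^2=\lim_{n\to\infty}\frac{\log n}{\pi}\cdot\frac{\Delta_n}{\det(m_{j+k+2})_{0\leq j,k<n-1}}.
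\]
Under RH for $L(\cdot,\chi)$, Theorem~\ref{th-spec} also recovers the primes: for $\sigma>1$,
\[
\Tr\left[(s-\half-iJ_n)^{-1}-(s-\half-iJ_n^0)^{-1}\right]\longrightarrow\sum_{m\geq1}\frac{\Lambda(m)\chi(m)}{m^s}.
\]
\item \emph{Sharp positivity conditions.} There is an absolute $n_0$ such that, for all $\chi$ and $n\geq n_0$,
\begin{equation}\label{eq-unif}
R_n\geq1-2n^{-1/4},\qquad\text{and}\qquad R_n\geq(1-2n^{-1/4})\left|\frac\rho{1-\rho}\right|^2\ \text{ for each zero with }\beta>\half.
\end{equation}
RH says precisely that the first inequality is asymptotically an equality.
\end{enumerate}

\subsection{Previous works and main ideas}

\subsubsection{Nyman--Beurling criteria}
Alouges, Darses and Hillion \cite{ADH22} introduced polynomial approximations, whose Gram matrices are Hankel. They showed that these converge unconditionally, so that RH has to come from a separate bound on the coefficients. They also pointed to the infinitely many zeros of the weight as the obstacle to studying the determinants. A determinant criterion of another kind, with cotangent sums, is due to Lewis and Zagier \cite{LZ19}.

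The product in Theorem~\ref{th-ratio} is the one in the formula of Balazard, Saias and Yor \cite{BSY99}. For Dirichlet polynomials of length $N$, the rate $(\log N)^{-1}\sum|\rho|^{-2}$ was conjectured in \cite{BBLS00}. Burnol \cite{Bur02} proved the lower bound with the weights $\nu_\rho^2$, and we obtain these weights by the same mechanism. Bettin, Conrey and Farmer \cite{BCF13} obtained the conjectured rate assuming RH and a bound for $\sum|\zeta'(\rho)|^{-2}$. Theorem~\ref{th-ratio} is the polynomial counterpart. It assumes nothing about the location, multiplicity or spacing of the zeros.

\subsubsection{Orthogonal polynomials}
Our results are modelled on Szeg\H{o}'s theorem \cite{Sze75}, its refinement for weights with zeros \cite{GR54}, and the theorem of M\'at\'e, Nevai and Totik \cite{MNT91}. These do not apply to $\mu$, since $1/\cosh$ violates Szeg\H{o}'s condition. The pure weight $e^{-|t|}$ is covered by \cite{KM99}, and finitely many singularities of a weight with faster decay by \cite{Kra07,Cha19}. We borrow from Lubinsky \cite{Lub08} the use of normal families and Paley--Wiener spaces.

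\subsubsection{Absorption spectra}
The view of the critical zeros as missing spectral lines, with the other zeros entering through harmonic measure, is due to Connes \cite{Con99}. Connes, Consani and Moscovici study Jacobi matrices attached to finitely many Euler factors \cite{CCM23}, and propose to approach RH through limits of self-adjoint determinants \cite{CCM25}. Theorem~\ref{th-spec} concerns different matrices, built from the full $L$-function, and identifies their limit unconditionally.

\subsubsection{The method}
The functions $\Gamma(s)P(s)$ with $\deg P<n$ are Mellin transforms of Laguerre functions, which live essentially on $[1/n,2n]$. After a dilation by about $2n$, they behave like a subspace of the Hardy space with bandwidth $2\log n$. The problem then becomes one of approximating $1/(sD(s))$ in this band. The main difficulty is that the zeros at height $\tau$ may cluster. We treat each cluster separately, at a cost $O(\log^4\tau/\log n)$ whatever its shape, and glue the pieces with a partition of unity.

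\subsection{Additional notation}

Throughout, $\ell=2\log n$ and $Y=2n+2n^{3/4}$. Constants may depend on $F$. On the critical line we use
\[
\langle G,H\rangle=\frac1{2\pi}\int_\R G\bar H\,dt.
\]
If $G(s)=\int_\R\phi(u)e^{-u(s-1/2)}du$, we call $\phi$ the \emph{profile} of $G$ and the support of $\phi$ its \emph{spectrum}. Then $\|G\|=\|\phi\|_2$. The Hardy space $H^2$ of $\sigma>\half$ consists of the $G\in L^2$ with spectrum in $[0,\infty)$. Its reproducing kernel is $k_w(s)=1/(s+\bar w-1)$. We put $k(s)=1/s$, so that $\|k\|=1$.

Let
\[
\G_n=\{Y^{1/2-s}\Gamma(s)P(s):\deg P<n\}.
\]
An element of $\G_n$ is $Y^{1/2-s}$ times the Mellin transform of $f(x)=e^{-x}p(x)$, with $\deg p<n$. Its profile is $\sqrt x f(x)$, where $x=Ye^{-u}$. We write $P^*(s)=\overline{P(1-\bar s)}$. Replacing $P$ by $P^*$ in $g\in\G_n$ gives $g^\sharp\in\G_n$, with $|g^\sharp|=|g|$ on the line.

Since $|\Gamma(\half+it)|^2=\pi/\cosh(\pi t)$, we have
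\begin{equation}\label{eq-K}
K_n(w):=\max_{\deg P<n}\frac{|P(w)|^2}{\int|P(\half+it)|^2d\mu}=\frac{Y^{2\re w-1}}{2|\Gamma(w)|^2}\max_{g\in\G_n}\frac{|g(w)|^2}{\|gF\|^2}.
\end{equation}
Write $w=\half+iz$. Using the basis $1,(t-z),(t-z)t,\dots$, we see that $K_n(w)\Delta_n$ is the Hankel determinant of order $n-1$ of $|t-z|^2d\mu$. So $R_n=n/(|F(1)|^2K_n(1))$, and the left side of Theorem~\ref{th-local} is $K_n(\half+it)$.

\subsection{Outline}
Section~\ref{sec-tools} compares $\G_n$ with a Paley--Wiener space. Section~\ref{sec-ratio} proves Theorem~\ref{th-ratio}, and Section~\ref{sec-others} proves Theorems~\ref{th-spec} and~\ref{th-local}. The construction behind the upper bound in Section~\ref{sec-ratio} is carried out in Section~\ref{sec-constr}, using only Section~\ref{sec-tools}. Section~\ref{sec-num} gives examples.

\section{The function $D$, the spaces $\G_n$ and their analytic properties}\label{sec-tools}

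\subsection{The function $D$}

By Jensen's formula, $F$ has $O(\log(|\tau|+2))$ zeros, counted with multiplicity, with $\beta\geq\half$ and $|\gamma-\tau|\leq1$. On compact sets $b_\rho=1+O(|\rho|^{-2})$ for large $\rho$. So $B$ converges, and it is holomorphic and unimodular on the line. If $B_T$ is the product over $|\gamma|\leq T$, then
\begin{equation}\label{eq-BT}
B/B_T=1+O(T^{-1}\log T)\quad\text{on compact sets, as }T\to\infty.
\end{equation}
The function $D$ is holomorphic for $\sigma>0$ and has no zero in $\sigma>\half$. It satisfies $|D|=|F|$ on the line and $|D|\geq|F|$ to the right of it.

\begin{lemm}\label{lem-D}
For each $\tau\in\R$ we can write $D=Q_\tau U_\tau$, where $Q_\tau$ is a monic polynomial of degree $O(\log(|\tau|+2))$ with roots in $\sigma\leq\half$, and
\[
\big|\log|U_\tau(s)|\big|+|U_\tau'/U_\tau(s)|\ll\log(|\tau|+2)\qquad(|s-2-i\tau|\leq\tfrac53).
\]
Moreover, for small $\kappa>0$, the function $D_\kappa(s)=D(s+\kappa)$ satisfies
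\begin{gather}
|1/D_\kappa(s)|\leq(|t|+2)^{C\log(1/\kappa)}\quad(\sigma\geq\half),\label{eq-inv}\\
|D/D_\kappa|\leq(|t|+2)^{C\kappa}\quad(\sigma=\half),\qquad\qquad\|(D/D_\kappa-1)k\|^2\ll\kappa.\label{eq-shift}
\end{gather}
\end{lemm}

\begin{proof}
The Phragm\'en--Lindel\"of principle, applied to $F/B_T$, gives $D(s)\ll|s|^A$ for $\sigma\geq\half$. For $\frac14\leq\sigma\leq\half$ the same bound follows from $|B|\geq1$. Also $|D(2+i\tau)|\gg1$. Let $Q_\tau$ collect the zeros of $D$ in $|s-2-i\tau|\leq\frac{17}{10}$. The first claim follows from the Jensen and Borel--Carath\'eodory inequalities in the disc of radius $\frac74$, as in Landau's lemma \cite[\S3.9]{Tit86}.

Taking $\tau=t$ gives \eqref{eq-inv} when $\sigma+\kappa\leq2$, and otherwise $|D_\kappa|\gg1$. On the line, for $|t-\tau|\leq\frac1{10}$,
\[
\frac{D(s)}{D_\kappa(s)}=e^{O(\kappa\log(|\tau|+2))}\prod_z\left(1-\frac\kappa{s+\kappa-z}\right),
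\]
where $z$ runs over the roots of $Q_\tau$. Each factor has modulus at most $1$, and $\int\kappa^2|s+\kappa-z|^{-2}dt\leq\pi\kappa$. This gives the first bound in \eqref{eq-shift}. It also shows that the integral of $|D/D_\kappa-1|^2$ over $|t-\tau|\leq\frac1{10}$ is $O(\kappa(|\tau|+2)^{1/2})$. Summing over $\tau\in\frac1{10}\Z$ gives the second.
\end{proof}

\subsection{$\G_n$ almost lies in the Hardy space}

\begin{lemm}\label{lem-causal}
Fix $\sigma_1\geq2$. Let $\Phi$ be holomorphic and of polynomial growth in $\sigma\geq\half$, with $M^{-1}\leq|\Phi|\leq M$ in $\sigma\geq2$. Suppose that $n\geq n_0(\sigma_1)$ and $\log M\leq n^{1/4}$. Then for every $g\in\G_n$ we have $g\Phi=G_++G_-$, with $G_+\in H^2$, $G_-\perp H^2$ and
\[
\|G_-\|\leq e^{-n^{1/3}}\|g\Phi\|,\qquad|G_-(s)|\leq e^{-n^{1/3}}\|g\Phi\|\quad(\half\leq\sigma\leq\sigma_1-1).
\]
\end{lemm}

\begin{proof}
Let $\alpha=2\sigma_1-1$. By the three-term recurrence of the Laguerre polynomials, multiplication by $x$ has norm at most $2N+\alpha$ on the polynomials of degree less than $N$ in $L^2(x^\alpha e^{-2x}dx)$. Iterate this $j=\lfloor n^{3/4}/2\rfloor$ times. For $f=e^{-x}p(x)$ with $\deg p<n$ we get
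\[
\int_Y^\infty|f|^2x^\alpha dx\leq\left(\frac{2n+2j+\alpha}Y\right)^{2j}\int_0^\infty|f|^2x^\alpha dx\leq\eta^2\int_0^\infty|f|^2x^\alpha dx,\qquad\eta=e^{-\sqrt n/7}.
\]
Let $\|\cdot\|_*$ be the norm on the line $\sigma=\sigma_1$. We have shown that the part $g_-$ of $g$ with profile in $u<0$ satisfies $\|g_-\|_*\leq\eta\|g\|_*$.

Let $\phi$ be the profile of $g\Phi$. By Cauchy's theorem it is the same on all lines $\half\leq\sigma\leq\sigma_1$. Put $I=\int_{u<0}|\phi|^2e^{-\alpha u}du$. The function $(g-g_-)\Phi$ lies in the Hardy space of $\sigma>\sigma_1$, so it does not contribute to $I$. Therefore
\[
I\leq\|g_-\Phi\|_*^2\leq M^2\eta^2\|g\|_*^2\leq M^4\eta^2\|g\Phi\|_*^2\leq M^4\eta^2\left(I+\|g\Phi\|^2\right).
\]
Hence $I\leq2M^4\eta^2\|g\Phi\|^2$. Let $G_\pm$ have profile $\phi\mathbf 1_{\pm u>0}$. Then $\|G_-\|^2\leq I$, and $|G_-(s)|^2\leq I/(2\sigma_1-2\sigma)$ by Cauchy--Schwarz.
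\end{proof}

\begin{cor}\label{cor-eval}
Let $g\in\G_n$. Uniformly for $w$ in compact subsets of $\sigma>\half$,
\begin{equation}\label{eq-eval}
g(w)D(w)=\langle gD,k_w\rangle+O(\ell^{-3/2}\|gD\|).
\end{equation}
Uniformly for $s$ in bounded subsets of $\sigma>\half$,
\begin{equation}\label{eq-growth}
g(s)D(s)\ll(\sigma-\half)^{-1/2}\|gD\|.
\end{equation}
\end{cor}

\begin{proof}
Take $T=\ell^4$, $b=B/B_T$ and $\Phi=F/B_T=bD$. For $\sigma\geq2$ we have $\frac15\leq|b_\rho|\leq1$, so Lemma~\ref{lem-causal} applies with $\log M\ll T\log T$. With \eqref{eq-BT} it gives \eqref{eq-growth}, as well as
\[
b(w)g(w)D(w)=\langle b\,gD,k_w\rangle+O(e^{-n^{1/3}}\|gD\|).
\]
Since $b$ is inner, $\|(b-1)k_w\|^2=2\|k_w\|^2(1-\re b(w))\ll T^{-1}\log T$. This proves \eqref{eq-eval}.
\end{proof}

\subsection{$\G_n$ almost contains a Paley--Wiener space}

Put $\delta=\ell^{-3}$, $j=\lceil\ell^6\rceil$ and $V=4j/\delta\ll\ell^9$. Let $\Psi$ have as profile the convolution of $2j$ uniform probability densities on $[\delta/2j,\delta/j]$. Its spectrum is $[\delta,2\delta]$, and on the line
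\begin{equation}\label{eq-Psi}
|\Psi-1|\leq2\delta|t|,\qquad|t|^r|\Psi|\leq V^r\quad(0\leq r\leq2j).
\end{equation}

\begin{lemm}\label{lem-approx}
Fix $\ve\in(0,1)$. Let $h\in L^2$ have profile $\phi$. There is $g\in\G_n$ such that
\[
\|(\Psi h-g)F\|\ll_\ve\ell^{9A}\|\phi\|_{L^2(\R\setminus[0,(1-\ve)\ell])}+e^{-\ell^2}\|h\|.
\]
\end{lemm}

\begin{proof}
By \eqref{eq-Psi}, $\Psi F\ll V^A$. This accounts for the first term, so we may assume that $h$ has spectrum in $[0,(1-\ve)\ell]$. Write $\Psi h=Y^{1/2-s}\hat f(s)$, where $\hat f$ is the Mellin transform. For large $n$, $f$ is supported in $[a,b]$ with $a=n^{2\ve-1}$ and $b=2n(1-2\delta/3)$.

Let $\theta=x\,d/dx$ and $\mathcal L=x-x^{-1}\theta^2$. The Laguerre functions $\lambda_r=\sqrt2e^{-x}L_r(2x)$ form an orthonormal basis of $L^2(0,\infty)$, and
\[
\mathcal L\lambda_r=(2r+1)\lambda_r,\qquad(2\theta+1)\lambda_r=(r+1)\lambda_{r+1}-r\lambda_{r-1}.
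\]
The second identity gives $\|\hat\lambda_rF\|\ll(r+1)^A$.

Expand $\mathcal L^j$ and move the powers of $x$ to the left. A term containing $r$ factors $x^{-1}\theta^2$ becomes $\pm x^{j-2r}\prod_{m=1}^r(\theta+a_m)^2$, with $|a_m|\leq j$. By \eqref{eq-Psi}, its value at $f$ has norm at most $b^{j-r}a^{-r}(V+j+1)^{2r}\|h\|$. Summing,
\[
\|\mathcal L^jf\|_2\leq\left(b+\frac{(V+j+1)^2}a\right)^j\|h\|\leq\big(2n(1-\delta/2)\big)^j\|h\|.
\]
So the Laguerre coefficients of $f$ satisfy $|c_r|\leq(n/r)^je^{-j\delta/2}\|h\|$. Take $g=Y^{1/2-s}\sum_{r<n}c_r\hat\lambda_r\in\G_n$. The error is at most $\sum_{r\geq n}|c_r|\,\|\hat\lambda_rF\|\ll n^{A+1}e^{-\ell^3/2}\|h\|$.
\end{proof}

\subsection{Local limits on the critical line}

\begin{lemm}\label{lem-blow}
Let $\re\rho=\half$, and let $\nu\geq0$ be the order of $F$ at $\rho$. For $n$ in an infinite set, let $G_n=g_nF$ with $g_n\in\G_n$. Suppose that $\|G_n\|\leq C$, and that $|G_n|\leq C+|r_n|$ on the line, where $\|r_n\|^2\leq C/\ell$. Then, along a subsequence, $G_n(\rho+z/\ell)$ converges locally uniformly on $\C$ to an entire function $H$ vanishing to order at least $\nu$ at $0$. If $H-c\in L^2(i\R)$ for a constant $c$, then
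\[
H(z)=c+\int_0^1\phi(u)e^{-uz}du,\qquad\|\phi\|_2^2=\frac1{2\pi}\int_\R|H(iy)-c|^2dy.
\]
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lem-causal} with $\Phi=F$, and bound $G_+$ by the Poisson integral of its boundary values. This gives
\[
G_n(\rho+z/\ell)\ll1+(\re z)^{-1/2}\qquad(0<\re z\leq\ell/2).
\]
The same bound holds for $G_n^\sharp=g_n^\sharp F$. Now
\[
G_n(s)=Y^{1-2s}\,\frac{\Gamma(s)F(s)}{\Gamma(1-s)\overline{F(1-\bar s)}}\ \overline{G_n^\sharp(1-\bar s)},
\]
and the middle factor is holomorphic at $\rho$. Also $2\log Y\sim\ell$. So, for $|z|/\ell$ less than a small constant,
\[
G_n(\rho+z/\ell)\ll\left(1+|\re z|^{-1/2}\right)\exp\big((1+o(1))\max(0,-\re z)\big).
\]
Averaging over unit discs removes the first factor. Montel's theorem gives a limit $H(z)\ll e^{\max(0,-\re z)}$. The last claim is the Paley--Wiener theorem for $e^{z/2}(H(z)-c)$.
\end{proof}

\section{Proof of Theorem \ref{th-ratio}}\label{sec-ratio}

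Let $d_n$ be the distance from $k$ to $D\G_n$, and let $S=\sum_{\rho\in\ZZ}\nu_\rho^2/|\rho|^2$, which is finite.

\begin{prop}\label{prop-dist}
We have $\ell d_n^2\to S$.
\end{prop}

\begin{proof}
The upper bound is Theorem~\ref{th-upper} below. For the lower bound, let $g_nD=k+r_n$ be the best approximation. We may assume that $\ell\|r_n\|^2$ tends to its lower limit along a subsequence, and that this limit is finite.

Fix a finite set $\ZZ_0\subset\ZZ$. Lemma~\ref{lem-blow} applies to $G_n=B(k+r_n)$. Along a further subsequence, $(g_nD)(\rho+z/\ell)\to H_\rho(z)$ for every $\rho\in\ZZ_0$, where $H_\rho$ vanishes to order at least $\nu_\rho$ at $0$. Fatou's lemma, on disjoint intervals around these zeros, gives
\[
\liminf\ell\|r_n\|^2\geq\sum_{\rho\in\ZZ_0}\frac1{2\pi}\int_\R|H_\rho(iy)-1/\rho|^2dy=\sum_{\rho\in\ZZ_0}\|\phi_\rho\|_2^2,
\]
where $H_\rho(z)=1/\rho+\int_0^1\phi_\rho(u)e^{-uz}du$. The vanishing at $0$ means that $\int_0^1\phi_\rho Q=-Q(0)/\rho$ for every polynomial $Q$ of degree less than $\nu_\rho$. The orthonormal Legendre polynomial of degree $r$ on $[0,1]$ has modulus $\sqrt{2r+1}$ at $0$. By Bessel's inequality,
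\[
\|\phi_\rho\|_2^2\geq\frac1{|\rho|^2}\sum_{r<\nu_\rho}(2r+1)=\frac{\nu_\rho^2}{|\rho|^2}.
\]
Now let $\ZZ_0$ exhaust $\ZZ$.
\end{proof}

The maximum of $|\langle gD,k\rangle|^2/\|gD\|^2$ over $\G_n$ is $1-d_n^2$. By \eqref{eq-eval} with $w=1$,
\begin{equation}\label{eq-max}
\max_{g\in\G_n}\frac{|g(1)D(1)|^2}{\|gF\|^2}=1-\frac S\ell+o\left(\frac1\ell\right).
\end{equation}
We have $Y/2=n(1+n^{-1/4})$ and $|D(1)|=|F(1)|\prod_{\beta>1/2}|\rho/(1-\rho)|^{\nu_\rho}$. So \eqref{eq-K} and \eqref{eq-max} give the formula for $R_n$. Every factor of the product exceeds $1$, which gives the criterion. \qed

\medskip
We can now justify the first and third items of Section~\ref{sec-why}. The Mellin transform carries $\mathbf 1_{(0,1)}$ to $k$ and the span in the first item to $F\G_n$. Under RH the distance is therefore $d_n$. Conversely, suppose that $g_nF\to k$ and that $\rho$ is a zero with $\beta>\half$. Lemma~\ref{lem-causal} gives $0=\langle g_nF,k_\rho\rangle+o(1)\to1/\rho$, a contradiction.

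For \eqref{eq-unif}, apply Lemma~\ref{lem-causal} with $\sigma_1=2$, $M=5\zeta(2)$, and $\Phi=F$ or $F/b_\rho$. It gives $|g(1)\Phi(1)|\leq(1+e^{-n^{1/3}})\|gF\|$, and we conclude by \eqref{eq-K}.

\section{Proofs of Theorems \ref{th-spec} and \ref{th-local}}\label{sec-others}

\subsection{The limit formula}

Let $p_j$ be the orthonormal polynomials of $\mu$, viewed as polynomials in $s$ that are real on the line. Then $p_j^*=p_j$, and $p_n$ is proportional to $\pi_n$. Let $g_n=Y^{1/2-s}\Gamma P_n$ attain the maximum in \eqref{eq-max}, with $g_n(1)D(1)=1$. Then $\|g_nD\|\to1$, and $\langle g_nD,k\rangle\to1$ by \eqref{eq-eval}. Hence $g_nD\to k$ in $L^2$. On the line,
\[
g_n^\sharp D=Y^{-2it}\,\frac{\Gamma D}{\overline{\Gamma D}}\ \overline{g_nD},
\]
which tends weakly to $0$ by the Riemann--Lebesgue lemma. By Corollary~\ref{cor-eval}, locally uniformly in $\sigma>\half$,
\[
g_n(s)D(s)\to1/s,\qquad g_n^\sharp(s)D(s)\to0.
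\]

The polynomial $P_n$ is proportional to $\sum_{j<n}p_j(s)\overline{p_j(1)}$. By the Christoffel--Darboux formula, $sP_n(s)$ is a linear combination of $p_n$ and $p_{n-1}$. So is $(sP_n)^*=(1-s)P_n^*$. These two polynomials are independent, since only the second vanishes at $1$. As $p_n^*=p_n$, we get $p_n=c_nsP_n+\bar c_n(1-s)P_n^*$ with $c_n\neq0$. Therefore
\begin{equation}\label{eq-strong}
c_n^{-1}Y^{1/2-s}\Gamma(s)D(s)p_n(s)=s\,g_nD+\frac{\bar c_n}{c_n}(1-s)\,g_n^\sharp D\longrightarrow1.
\end{equation}
Dividing by the value at $s=1$, and using $Y\sim2n$, proves the limit in (i). The last assertion of (i) holds because $D$ has no zero in $\sigma>\half$. The resolvent formula of Section~\ref{sec-why} follows by logarithmic differentiation, applied to $F$ and to $1$.

\subsection{The trace formula}

Write $x=\sigma-\half$. Let $v_n$ be the logarithm of the modulus of the left side of \eqref{eq-strong}. It is harmonic for $x>0$ and tends to $0$ locally uniformly. For bounded $s$, \eqref{eq-growth} gives $v_n\leq C+\half\log(1/x)$. Harnack's inequality in the disc of centre $1+it$ and radius $(1-x)/2$ then gives
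\[
|v_n(s)|\ll x^{-1}\log(1/x)\qquad(0<x\leq\tfrac14,\ t\text{ bounded}).
\]

Put $\tilde f(s)=(f(t)-\half x^2f''(t))\,\omega(x)$, where $\omega$ is smooth, even, supported in $[-\frac14,\frac14]$, and equal to $1$ near $0$. Then $\nabla^2\tilde f=O(x^2)$. Since $|p_n|$ is even in $x$,
\[
\Tr f(J_n)=\frac1{2\pi}\iint_\C\log|p_n/c_n|\,\nabla^2\tilde f=\frac1\pi\iint_{x>0}\log|p_n/c_n|\,\nabla^2\tilde f.
\]
Subtract this from the same identity for $F=1$. By \eqref{eq-strong} and dominated convergence,
\[
\Tr f(J_n^0)-\Tr f(J_n)\longrightarrow\frac1\pi\iint_{x>0}\log|D|\,\nabla^2\tilde f=\lim_{x\to0^+}\frac1\pi\int_\R f(t)\,\re\frac{D'}D\left(\half+x+it\right)dt.
\]
The equality is Green's formula, where we use $\partial_x\tilde f=O(x)$. A zero $\rho\in\ZZ$ contributes a Poisson kernel, which yields $\nu_\rho f(\gamma)$ in the limit. The rest of $\re D'/D$ is smooth up to the line. There $D'/D=F'/F-B'/B$ and $\re\,b_\rho'/b_\rho=(1-2\beta)/|s-\rho|^2$. This proves (ii). \qed

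\subsection{Values on the line}

Put $\rho=\half+it$ and $N_\nu=(2\nu+1)\binom{2\nu}\nu^2$. By \eqref{eq-K}, Theorem~\ref{th-local} amounts to
\begin{equation}\label{eq-loc}
\max_{g\in\G_n}\frac{|g(\rho)|^2}{\|gF\|^2}\sim\frac{\ell^{2\nu+1}}{N_\nu|F^{(\nu)}(\rho)|^2}.
\end{equation}

Let $g_n$ attain the maximum, with $\ell\|g_nF\|^2=1$. By Lemma~\ref{lem-blow}, every subsequence has a further subsequence along which $(g_nF)(\rho+z/\ell)\to\int_0^1\phi(u)e^{-uz}du$. Here $\|\phi\|_2\leq1$, and $\phi$ is orthogonal to the polynomials of degree less than $\nu$. The monic Legendre polynomial of degree $\nu$ on $[0,1]$ has squared norm $1/N_\nu$. Taking $\nu$ derivatives at $0$, we get
\[
\ell^{-\nu}|g_n(\rho)F^{(\nu)}(\rho)|\longrightarrow\left|\int_0^1\phi(u)u^\nu du\right|\leq N_\nu^{-1/2}.
\]
This is the upper bound in \eqref{eq-loc}.

For the lower bound, take $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$, and put $W(z)=\int\varphi(u)e^{-uz}du$. Lemma~\ref{lem-approx}, applied to $h(s)=W(\ell(s-\rho))$, gives $g_n$ with $\|(\Psi h-g_n)F\|\ll e^{-\ell^2}$. Let $c=F^{(\nu)}(\rho)/\nu!$. By dominated convergence,
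\[
\ell^\nu(g_nF)(\rho+iy/\ell)\longrightarrow c\,(iy)^\nu W(iy)\quad\text{in }L^2(dy).
\]
Hence $\ell^{2\nu+1}\|g_nF\|^2\to|c|^2\|\varphi^{(\nu)}\|_2^2$. By Lemma~\ref{lem-blow} the convergence is also locally uniform in $\C$, so $g_n(\rho)\to1$. Finally, let $\varphi$ tend to $\frac{(2\nu+1)!}{\nu!^2}u^\nu(1-u)^\nu$ in the Sobolev space $H_0^\nu(0,1)$. Then $\|\varphi^{(\nu)}\|_2^2\to\nu!^2N_\nu$, and \eqref{eq-loc} follows. \qed

\section{Approximation in the presence of clusters of zeros}\label{sec-constr}

\begin{theo}\label{th-upper}
For every admissible $F$, we have $\limsup\ell d_n^2\leq S$.
\end{theo}

Fix $\ve\in(0,\half)$ and $T_0\geq1$. Let $n$ be large and put $\kappa=\ell^{-2}$. An \emph{interpolant} for a polynomial $Q$ is a function $E\in L^2$, with spectrum in $[\sqrt\ell,(1-\ve)\ell]$, such that $(1-E(s))/Q(s+\kappa)$ is entire. We need a crude interpolant that works for any configuration of roots, and a sharp one for the low zeros.

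\begin{lemm}\label{lem-cluster}
Let $Q$ have degree $M$, with $3M^3\leq\sqrt\ell$, and let its roots lie in $\sigma\leq\half$. Then $Q$ has an interpolant with $|E|\ll1$ on the line and $\|E\|^2\ll M^4/\ell$. The constants are absolute.
\end{lemm}

\begin{proof}
If $M=0$, take $E=0$. Otherwise put $v=\ell/(3M)$, $a=M/v$, and
\[
\omega(z)=\frac{a\,e^{-\sqrt\ell z}}{1-e^{-M}}\int_0^ve^{-(a+z)u}du=e^{-\sqrt\ell z}\,\frac a{a+z}\cdot\frac{1-e^{-M-vz}}{1-e^{-M}}.
\]
Then $\omega(0)=1$. For $\re z\geq0$,
\[
|\omega(z)|\leq\frac{3a}{|a+z|},\qquad\left|\omega(z)-\frac a{a+z}\right|\leq a\sqrt\ell+4e^{-M}\leq\frac5M.
\]
Since $|z/(a+z)|\leq1$, it follows that $|1-\omega(z)|\leq1+5/M$.

Let $z_1,\dots,z_M$ be the roots of $Q(s+\kappa)$, and define $E$ by
\[
1-E(s)=\prod_{m=1}^M\big(1-\omega(s-z_m)\big).
\]
The spectrum of $E$ lies in $[\sqrt\ell,M(\sqrt\ell+v)]\subset[\sqrt\ell,\ell/2]$. On the line, $|1-E|\leq e^5$ and $|E|\leq e^5\sum_m|\omega(s-z_m)|$. Hence $\|E\|^2\ll M^2a\ll M^4/\ell$.
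\end{proof}

\begin{lemm}\label{lem-sharp}
Let $\ZZ_*=\{\rho\in\ZZ:|\gamma|\leq T_0+1\}$ and $Q_*(s)=\prod_{\rho\in\ZZ_*}(s-\rho)^{\nu_\rho}$. Then $Q_*$ has an interpolant $E_*$ that is bounded on the line uniformly in $n$ and satisfies $\limsup\ell\|kE_*\|^2\leq S/(1-\ve)$.
\end{lemm}

\begin{proof}
Let $I=[\ell^{-1/2},1-\ve]$. We look for polynomials $q_\rho$ of degree less than $\nu_\rho$ such that
\[
E_*(s)=\sum_{\rho\in\ZZ_*}\int_Iq_\rho(y)e^{-\ell y(s+\kappa-\rho)}dy
\]
is an interpolant. The conditions form the square linear system
\[
\sum_{\rho'\in\ZZ_*}\int_Iy^rq_{\rho'}(y)e^{-\ell y(\rho-\rho')}dy=\mathbf 1_{r=0}\qquad(\rho\in\ZZ_*,\ 0\leq r<\nu_\rho).
\]
By the Riemann--Lebesgue lemma, its matrix tends to a block diagonal matrix whose blocks are Gram matrices of monomials on $[0,1-\ve]$. So the system is solvable for large $n$. Moreover $q_\rho$ tends to the reproducing kernel at $0$ of the polynomials of degree less than $\nu_\rho$ in $L^2(0,1-\ve)$. That kernel has squared norm $\nu_\rho^2/(1-\ve)$.

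On the line, the term of $\rho$ in $E_*$ is $O(1/(1+\ell|t-\gamma|))$. As $\ell\kappa\to0$, Plancherel's formula gives
\[
\ell\|kE_*\|^2\longrightarrow\frac1{1-\ve}\sum_{\rho\in\ZZ_*}\frac{\nu_\rho^2}{|\rho|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-upper}]
Let $\M$ stand for any quantity of size $\exp(O(\log^2\ell))$, where the constant may depend on $\ve$ and $T_0$.

\smallskip
\emph{Step 1: an approximant in $H^2$.} Put
\[
k_1(s)=k(s)(1+\ell^{-4}s)^{-\lceil\ell\rceil},\qquad h_0=k_1/D_\kappa.
\]
On the line $|k_1|\leq|k|$ and $|k_1-k|\ll|k|\min(1,\ell^{-3}|s|)$, so $\|k_1-k\|^2\ll\ell^{-3}$. By \eqref{eq-inv}, in the half-plane $\sigma\geq\half$ we have $|h_0|\leq\M|k|$, and $|h_0|\leq e^{-\ell}|k|$ when $|t|\geq\ell^5$. In particular $h_0$ is bounded and lies in $H^2$.

\smallskip
\emph{Step 2: local corrections.} Choose $\eta\geq0$ supported in $[-\frac1{10},\frac1{10}]$, with $|\eta^{(r)}|\leq C^{r+1}r!^2$ for all $r$, such that the functions $\eta_\tau(t)=\eta(t-\tau)$, $\tau\in\frac1{10}\Z$, sum to $1$. We use the following standard consequence of Cauchy's estimates and integration by parts. If $X$ is holomorphic and bounded by $K$ within a fixed distance of the support of $\eta_\tau$, then the profile of $\eta_\tau X$ is $O(Ke^{-c\sqrt{|u|}})$.

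From now on $\tau$ runs over the points of $\frac1{10}\Z$ with $|\tau|\leq\ell^5+1$.
\begin{itemize}
\item For $|\tau|>T_0$, take $Q_\tau,U_\tau$ from Lemma~\ref{lem-D}, and the interpolant $E_\tau$ of $Q_\tau$ from Lemma~\ref{lem-cluster}. The latter applies because $\deg Q_\tau\ll\log\ell$.
\item For $|\tau|\leq T_0$, take instead $Q_\tau=Q_*$, $U_\tau=D/Q_*$ and $E_\tau=E_*$. This $U_\tau$ has no zero near the segment $\sigma=\half$, $|t|\leq T_0+\half$.
\end{itemize}
In both cases $X_\tau(s)=k_1(s)/U_\tau(s+\kappa)$ is holomorphic and bounded by $\M$ within a fixed distance of the support of $\eta_\tau$.

Put $W_\tau(s)=(1-E_\tau(s))/Q_\tau(s+\kappa)$. On the line $|W_\tau|\ll\kappa^{-\deg Q_\tau}\leq\M$. Also $W_\tau$ is the transform of a finite measure on $[0,(1-\ve)\ell]$. Indeed this is true of $1-E_\tau$, and the property persists when one divides by $s-z$ at a zero $z$.

Define $h$ on the line by the two equal expressions
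\begin{align}
h&=h_0-\sum_\tau\eta_\tau\cdot h_0E_\tau\label{eq-h1}\\
&=\sum_\tau W_\tau\cdot\eta_\tau X_\tau+h_0\Big(1-\sum_\tau\eta_\tau\Big).\label{eq-h2}
\end{align}
Then $\|h\|\leq\M$.

\smallskip
\emph{Step 3: the spectrum of $h$.} In \eqref{eq-h1}, $h_0$ has spectrum in $[0,\infty)$, and $h_0E_\tau$ has spectrum in $[\sqrt\ell,\infty)$ and norm at most $\M$. Each $\eta_\tau$ is uniformly within $O(e^{-c\ell^{1/4}})$ of a function with spectrum in $[-\sqrt\ell,\sqrt\ell]$. So the profile of $h$ has norm at most $\M e^{-c\ell^{1/4}}$ on $u<0$.

In \eqref{eq-h2}, the last term has norm $O(e^{-\ell})$. Each $\eta_\tau X_\tau$ is within $\M e^{-c\ell^{1/4}}$, in $L^2$, of a function with spectrum in $[-\sqrt\ell,\sqrt\ell]$. So the profile of $h$ has norm at most $\M e^{-c\ell^{1/4}}$ on $u>(1-\ve)\ell+\sqrt\ell$.

Lemma~\ref{lem-approx}, with $\ve/2$ in place of $\ve$, now gives $g\in\G_n$ with $\|(\Psi h-g)D\|\ll1/\ell$. By \eqref{eq-Psi}, $|\Psi|\leq1$ and $\|(\Psi-1)k\|^2\ll\delta=\ell^{-3}$. Hence
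\[
d_n\leq\|hD-k\|+O(1/\ell).
\]

\smallskip
\emph{Step 4: the error.} By \eqref{eq-h1},
\[
hD-k=\left(\frac D{D_\kappa}k_1-k\right)-\frac D{D_\kappa}k_1\sum_\tau\eta_\tau E_\tau.
\]
The first term has norm $O(1/\ell)$, by \eqref{eq-shift} and Step~1. On the support of the second, $|D/D_\kappa|\leq1+o(1)$. By convexity, $|\sum\eta_\tau E_\tau|^2\leq\sum\eta_\tau|E_\tau|^2$. Therefore
\[
\Big\|k\sum_\tau\eta_\tau E_\tau\Big\|^2\leq\|kE_*\|^2+\frac C\ell\sum_{|\tau|>T_0}\frac{\log^4(|\tau|+2)}{\tau^2},
\]
where $C$ depends only on $F$. By Lemma~\ref{lem-sharp},
\[
\limsup\ell d_n^2\leq\frac S{1-\ve}+O\left(\frac{\log^4(T_0+2)}{T_0}\right).
\]
Let $T_0\to\infty$ and $\ve\to0$.
\end{proof}

\section{Examples and numerical values}\label{sec-num}

\subsection{The character modulo $4$}
For the odd character $\chi_4$, the formula of \cite{DRR25} gives $m_N\in\Q[\pi]$ for all $N$, and $L(1,\chi_4)=\pi/4$. So the Riemann hypothesis for $L(s,\chi_4)$ is equivalent to the convergence of one explicit sequence in $\Q(\pi)$:
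\[
\frac{n\,\det(m_{j+k})_{0\leq j,k<n}}{\det\left(m_{j+k+2}+\frac14m_{j+k}\right)_{0\leq j,k<n-1}}\longrightarrow\frac{\pi^2}{16}.
\]

\subsection{The first ratios}
The moments $m_0,\dots,m_{10}$ tabulated in \cite{DRR25,DH26} give the following rounded values of $R_n$. They are only an illustration, as the convergence is logarithmic.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&1&2&3&4&5&6\\
\hline
$\zeta$&1.521&1.013&0.937&0.936&0.949&0.965\\
$\chi_3$&0.721&0.875&0.963&1.014&1.041&1.050\\
$\chi_4$&0.811&0.954&1.022&1.047&1.046&1.029\\
\hline
\end{tabular}
\end{center}

\end{document}
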